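# An Optimal Space Measure for the λ-Calculus

Claude

*Autonomous unpublished manuscript*

## Abstract

We measure the space of a λ-term by the *width* of its narrowest conversion to normal form. The β rule may be applied anywhere and in either direction, and we count the bits of the largest term written, charging logarithmically for references to the input. We prove that this measure is invariant: it agrees with Turing machine space up to a constant factor, from logarithmic space upwards. The same holds for the width of reductions under every strategy, weak or strong.

We then prove that the measure is optimal term by term. Suppose that a machine evaluates a term in space $S$, and that the terms it passes through can be read back within that space. Then ordinary β-conversion evaluates the same term in width linear in $S$ and in the sizes of the term and its result, even if the terms read back are exponentially larger.

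Backward steps are indispensable. In the PSPACE type system $\mathrm{STA}_{\mathbf B}$, programs of fixed degree have conversions of polynomial width, but some have only reductions of exponential width.

## 1. Introduction

A type system can certify the space used by a λ-term only after that space has been defined. Gaboardi, Marion and Ronchi Della Rocca [2012] characterize PSPACE by a type assignment system, $\mathrm{STA}_{\mathbf B}$, and they define space through an abstract machine built for the purpose. Their paper ends on the difficulty of moving the bound from that machine to a rewriting process such as cut elimination.

Behind this difficulty is a general question. Does a λ-term have a space cost of its own, expressed by the β rule alone, which agrees with Turing machine space and which a cleverer implementation cannot undercut? We give a positive answer for the full untyped calculus and for all implementations whose states can be read back as terms.

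**Space and the λ-calculus.** Following Slot and van Emde Boas [1988], a cost model is *invariant*, or *reasonable*, if it simulates and is simulated by Turing machines with polynomial overhead in time and constant-factor overhead in space. The obvious space measure for λ-terms is the size of the largest term in a reduction. It has three defects:

- It counts the input, so it misses logarithmic space.
- It depends on a strategy, and finding the redex that the strategy prescribes may take more space than storing the term.
- It charges for copies that a machine would share.

**Contribution.** We keep the obvious measure and make two changes. A suffix of the input string $w$ costs $O(\log|w|)$ bits. Moreover, we minimize over β-*conversions* rather than over reductions. Write $W_w(M)$ for the resulting cost of normalizing $M$. We prove the following.

1. *Invariance* (Theorems 1–3). One deterministic Turing machine normalizes every normalizable $M$ in space $O(W_w(M)+\log|w|)$. For every $s(n)\ge\log n$, width $O(s)$ captures exactly $\mathrm{DSPACE}(O(s))$, both for conversions and under every reduction strategy. For strong leftmost reduction, width and number of steps are invariant simultaneously.
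2. *Optimality* (Theorem 4). Let a machine take $M$ to its normal form $N$ through states of $S$ bits, each of which can be printed as a term using work space $S$. Then $W_w(M)$ is at most linear in $S$, in $\log|w|$, and in the sizes of $M$ and $N$. The machine may use any form of sharing, compression or recomputation that allows such printing.
3. *Necessity of backward steps* (Theorem 5). The polynomial bound for $\mathrm{STA}_{\mathbf B}$ holds for conversions, and it fails for every reduction strategy.

The first result rests on the symmetry of conversion, which turns normalization into a problem of undirected connectivity.

The second is the main technical result. It replaces an exponentially large term by a small term that generates it. The difficulty is to convert the generator of a term into the generator of its reduct without writing down either of the large terms. We show that β-conversion can carry out structural induction over an exponentially large tree at constant-factor cost in space. It unfolds the part of the tree ahead of the current node by reduction, and folds up the part behind by expansion.

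**Related works.** For time, the number of leftmost β-steps is invariant [Accattoli and Dal Lago 2016]. For space, Forster, Kunze and Roth [2020] prove that term size is invariant for weak call-by-value evaluation, in a setting where space is at least linear. Theorem 3 uses their idea of interleaving two simulations.

Accattoli, Dal Lago and Vanoni [2022a] reach logarithmic space for weak evaluation through a variant of Krivine's machine. They ask how canonical a cost model defined by a machine can be, and in [2022b] they describe the space of their machine by multi types. From their work we take the idea of reading the input by rescanning it with a binary counter. Balabonski [2026] gives a machine-free measure for weak reduction that also accounts for logarithmic space, by taking the origin of subterms into account. These results concern weak evaluation. We know of no earlier invariance theorem for the space of arbitrary reductions or conversions, and of no earlier optimality theorem.

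Symmetric computation goes back to Lewis and Papadimitriou [1982], and we use the theorem of Reingold [2008]. Width is analogous to the space function of a group presentation [Olshanskii 2012]. Our encoding of machines follows the approach of the deterministic λ-calculus of Dal Lago and Accattoli [2017]. The interpreter of Section 5 uses categorical combinators [Curien 1986] and the substitution equations of Lescanne [1994]. Its traversal is a zipper [Huet 1997] whose frames are recomputed instead of stored.

**Outline of the paper.** Section 2 defines width. Section 3 simulates conversions by Turing machines, and Section 4 gives the converse. Section 5 proves optimality. Section 6 applies it to $\mathrm{STA}_{\mathbf B}$ and to the relation between time and space. Section 7 discusses what remains open.

## 2. Terms, Conversions and Width

We use de Bruijn indices, so that sizes do not depend on the names of variables.

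**Definition 1 ($\Lambda$).**

1. *Terms* are given by $M::=\mathsf v_i\mid\lambda M\mid MM$, where $i\in\mathbb N$. The *depth* of a node of $A$ is the number of abstractions of $A$ strictly above it. A leaf $\mathsf v_i$ of depth $k$ is *free* if $i\ge k$. The term ${\uparrow^k}B$ is obtained by adding $k$ to the index of every free leaf of $B$.
2. The relation $\to$ is the contextual closure of $(\lambda A)B\to A\{B\}$. The term $A\{B\}$ is obtained from $A$ by replacing each free leaf $\mathsf v_i$ of depth $k$ by ${\uparrow^k}B$ if $i=k$, and by $\mathsf v_{i-1}$ if $i>k$.

**Notation.** Particular terms are displayed with named variables. We put
$$I=\lambda x.x,\qquad a\circ b=\lambda e.a(be),\qquad\langle a,b\rangle=\lambda z.zab.$$
Composition is associative up to β. The *booleans* are $\lambda xy.x$ and $\lambda xy.y$. With $\sigma_b=\lambda x_0x_1x_2.x_b$, binary strings are encoded by
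$$\overline\varepsilon=\langle I,\sigma_2\rangle,\qquad\overline{bu}=\langle\overline u,\sigma_b\rangle\quad(b\in\{0,1\}).$$
Numbers are identified with their binary notations, and $\ell(i)=\lceil\log_2(i+2)\rceil$. Throughout, $w$ is an input string of length $n$, possibly empty, and $w_j$ is $w$ without its first $j$ letters.

**Definition 2 (Size).** *Codes* are given by
$$f::=\mathsf v_i\mid\#j\mid\lambda f\mid ff\qquad(0\le j\le n).$$
A code *denotes* the term obtained by replacing every *pointer* $\#j$ by $\overline{w_j}$. Its *weight* is defined by
$$\mathrm{wt}(\mathsf v_i)=\ell(i),\qquad\mathrm{wt}(\#j)=\ell(n),$$
$$\mathrm{wt}(\lambda f)=1+\mathrm{wt}(f),\qquad\mathrm{wt}(fg)=1+\mathrm{wt}(f)+\mathrm{wt}(g).$$
The *size* $\|M\|_w$ is the least weight of a code denoting $M$. The code of $M$ without pointers is its *plain* code, and its weight is written $\|M\|$.

Codes are stored in prefix notation, in $\Theta(\mathrm{wt}(f))$ bits. Note that $\|M\|_w\le\|M\|=O((n+1)\|M\|_w)$. So for the empty input, size is the ordinary number of bits, up to a constant factor.

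**Definition 3 (Width).**

1. A *conversion* is a sequence $M_0,\dots,M_t$ in which consecutive terms are identical or related by one β-step, in either direction. Its *width* is $\max_i\|M_i\|_w$.
2. We write $M\sim_SN$ if there is a conversion from $M$ to $N$ of width at most $S$.
3. $W_w(M)$ is the least $S$ such that $M\sim_SN$ for some normal form $N$. It is infinite if $M$ has no normal form.

**Lemma 1.**

1. The relation $\sim_S$ is symmetric and transitive.
2. If $U\sim_SV$ and the one-hole context $C$ has a code of weight $K$, then $C[U]\sim_{S+K}C[V]$.
3. Let $A=_\beta B$. There is a constant $\kappa$ such that, for all $w$ and $S\ge1$, and all closed $\vec U$ of size at most $S$, we have $A[\vec U/\vec x]\sim_{\kappa S}B[\vec U/\vec x]$.

*Proof.* For (1), reverse or concatenate conversions. For (2), put every term of the conversion into the hole. For (3), fix one conversion from $A$ to $B$ and substitute $\vec U$ throughout. A closed term has the same codes wherever it occurs. ∎

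By point (1), any number of conversions can be concatenated with no increase in width.

## 3. Space Soundness

We first record that the syntax of terms can be handled in small space. Nodes are numbered in prefix order, starting from $0$.

**Lemma 2.** Given plain codes of length at most $m$, with indices of at most $S$ bits, the following tasks take space $O(S+\log m)$. For closed terms they take space $O(\log m)$.

1. Find the constructor, index, children and parent of a node.
2. Given a node $p$ below a node $r$, and a node $r'$ of a second term, find the depth of $p$ in the subterm at $r$, and find the node reached from $r'$ by the path that leads from $r$ to $p$.
3. Print the result of contracting a given redex.

*Proof.* The subterm starting at a node ends at the first position where its leaves outnumber its applications. A counter finds this position. This gives children and the ancestor relation, and the parent is found by search.

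For (2), descend in the two terms together, choosing at each step the child that contains $p$ and counting abstractions. Only the two current nodes are stored.

For (3), scan the term and apply Definition 1 at each leaf of the body of the redex, rescanning the argument when needed.

Finally, the indices of a closed term are smaller than $m$. ∎

As usual, the input of a space-bounded computation need not be stored. If it is the output of another computation, each symbol can be recomputed when it is read.

We use the theorem of Reingold [2008]: *connectivity of two vertices in an undirected graph with $V$ vertices is decidable in deterministic space $O(\log V)$.*

**Theorem 1 (Space Soundness).** There is a deterministic Turing machine which, given $w$ and a normalizable term $M$, prints the normal form of $M$ in work space $O(W_w(M)+\ell(n))$.

*Proof.* Let $G_S$ be the undirected graph whose vertices are the codes of weight at most $S$. Two codes are adjacent if the terms they denote are identical or one β-step apart.

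The graph has $2^{O(S)}$ vertices. The terms denoted have plain codes of length $O(S(n+1))$. Adjacency is therefore decidable in space $O(S+\ell(n))$, by trying every redex of either term and using Lemma 2. By Reingold's theorem, connectivity in $G_S$ is decidable in the same space.

For $S=1,2,\dots$, the machine looks for two connected vertices of $G_S$, the first denoting $M$ and the second denoting a normal form. It first succeeds at $S=W_w(M)$. By the Church–Rosser theorem, the second vertex denotes the normal form of $M$, which the machine prints. ∎

## 4. Space Completeness

We encode machines by terms that never contain more than one redex. The encoding therefore behaves in the same way under every strategy.

### 4.1 Register programs

**Definition 4.** A *register program* has states $1,\dots,m$ and registers $r_1,\dots,r_k$ holding binary strings. Each state carries one of the following instructions.

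- *Assign.* Simultaneously set each $r_i$ to a specified expression $t_i$ of the form $\varepsilon$, $r_j$, $0r_j$ or $1r_j$, and go to a state $q'$.
- *Test $r_i$.* If $r_i$ begins with $b$, remove that letter and go to $q_b$. If it is empty, go to $q_2$.
- *Return* a specified register or a specified closed normal form.

The program starts in state $1$, with its $a\ge1$ arguments in the first registers and the other registers empty.

**Lemma 3.** For every register program there is a closed term $P$ with the following property. Suppose that the program halts on $u_1,\dots,u_a$ after $t$ instructions, and that each register always holds either a suffix of $w$ or a string of length at most $S$. Then $P\,\overline{u_1}\cdots\overline{u_a}$ reduces to the encoded result in $O(t)$ steps and width $O(S+\ell(n))$. Every term of this reduction, except the last, has exactly one redex.

*Proof.* Let $\pi_q=\lambda y_1\dots y_m.y_q$, and read the expressions $\varepsilon$ and $br_j$ as $\overline\varepsilon$ and $\langle r_j,\sigma_b\rangle$. According to the instruction of state $q$, define
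$$Q_q=\begin{cases}\lambda\vec r\,h.\;h\,\pi_{q'}\,\vec t\;h&\text{assign},\\[2pt]\lambda\vec r\,h.\;h\,(\lambda y_1\dots y_m.r_i)\,K\,\vec r\;h&\text{test }r_i,\\[2pt]\lambda\vec r\,h.\;X&\text{return }X.\end{cases}$$
In the second case, $K=\lambda y\,b.\;b\,B_0B_1B_2\,y$, where
$$B_b=\lambda y\,\vec r\,h.\;h\,\pi_{q_b}\,\vec r\,[y/r_i]\;h\quad(b=0,1),\qquad B_2=\lambda y\,\vec r\,h.\;h\,\pi_{q_2}\,\vec r\;h.$$

Put $H=\lambda z.zQ_1\cdots Q_m$. State $q$, with encoded register contents $\vec U$, is represented by $H\pi_q\vec UH$. This term reduces to $Q_q\vec UH$. For an assignment or a return, $k+1$ further steps give the next configuration or the result. For a test, write $U_i=\langle U',\sigma_b\rangle$. Then
$$Q_q\vec UH\to^*U_iK\vec UH\to^*\sigma_bB_0B_1B_2U'\vec UH\to^*B_bU'\vec UH,$$
and $k+2$ further steps give the next configuration. The initial configuration is reached from the normal term
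$$P=\lambda x_1\dots x_a.\;x_a\,(\lambda yb.H)\,\pi_1\,x_1\cdots x_a\,\overline\varepsilon\cdots\overline\varepsilon\;H.$$

In all these terms, a variable occurs in function position only if it is the last of its sequence of binders, and then only at the head of their body. Hence every intermediate term has the form $A_0A_1\cdots A_j$, where the $A_i$ are closed normal abstractions. Its only redex is $A_0A_1$.

Each intermediate term is also an instance of one of finitely many fixed terms, with register contents or their tails substituted. This gives the bound on width. ∎

**Lemma 4.** Let a Turing machine have read-only input $w$ and a fixed number of further arguments $u_1,\dots,u_a$. Let its result be either a string or a closed normal form chosen by its final state. There is a closed term $P$ such that, whenever the machine halts within $S$ cells, counting the $u_i$ and the result, the term $P\,\overline w\,\overline{u_1}\cdots\overline{u_a}$ reduces to the encoded result in width $O(S+\ell(n))$. This is its only reduction to normal form, and its length is polynomial in $n$, $S$ and the running time.

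*Proof.* Represent each work tape by two registers used as stacks. Keep $w$ in one register and the position $j$ of the input head, in binary, in another. To read the input, copy $w$ to a spare register and remove $j$ letters while decrementing a copy of $j$. Every register holds a suffix of $w$ or a string of length $O(S+\ell(n))$, so Lemma 3 applies. ∎

### 4.2 Proof of invariance

A closed term $P$ *decides* a language if, for every $w$, the normal form of $P\overline w$ is the boolean telling whether $w$ belongs to it. A *strategy* is any way of choosing a redex in each non-normal term. It need not be computable.

**Theorem 2 (Space Invariance).** Let $s(n)\ge\ell(n)$ and let $\rho$ be any strategy. For a language $\mathcal L$, the following are equivalent.

1. $\mathcal L\in\mathrm{DSPACE}(O(s))$.
2. Some $P$ decides $\mathcal L$, and $\rho$ normalizes $P\overline w$ in width $O(s(n))$.
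3. Some $P$ decides $\mathcal L$, and $W_w(P\overline w)=O(s(n))$.

*Proof.* Lemma 4 shows that (1) implies (2). Reductions are conversions, so (2) implies (3). Theorem 1 shows that (3) implies (1). ∎

The unique redex in Lemma 3 lies outside all abstractions, and its argument is a value. So the theorem also holds for weak call-by-name and weak call-by-value evaluation.

To account for time as well, we use the following result of Accattoli and Dal Lago [2012; 2016]. *A shared representation of the normal form of $M$ is computable in time polynomial in the size of $M$ and the length of its leftmost reduction. Equality of terms so represented is decidable in polynomial time.*

**Theorem 3 (Time and Space Invariance).** There is a Turing machine with the following property. If $P$ is closed and the leftmost reduction of $P\overline w$ reaches a boolean in $t$ steps and width $S$, then on input $(P,w)$ the machine finds that boolean in time polynomial in $t+\|P\|+n$ and in space $O(S+\ell(n))$.

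Conversely, leftmost reduction simulates a Turing machine running in time $t$ and space $S$ in a number of steps polynomial in $t+n$ and in width $O(S+\ell(n))$.

*Proof.* The converse is Lemma 4. For the first claim, the cited result gives a machine $\mathcal A$ that finds the boolean in time $T$ polynomial in $t+\|P\|+n$.

Perform the leftmost reduction, keeping a code of least weight for the current term. Such a code is obtained by taking each maximal subterm of the form $\overline{w_j}$ and replacing it by a pointer if the pointer is lighter. By Lemma 2, a step takes space $O(S+\ell(n))$, and time polynomial in $n$ and the current weight.

After each step, run $\mathcal A$ from the beginning for $m$ steps, where $m$ is the current weight. Stop as soon as either computation gives the answer. Since $m\le S$, the space bound holds. As long as $\mathcal A$ has not answered, we have $m<T$. So each of the at most $t$ rounds takes polynomial time. ∎

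## 5. Optimality

Invariance concerns complexity classes. It says that a problem solvable in small space has *some* narrow program. We now show that a *given* term has a narrow conversion whenever some machine evaluates it in small space.

### 5.1 Evaluations

Abstract machines are usually proved correct by reading their states back as terms. We require only that the reading back respects the space bound.

**Definition 5.**

1. A *read-back* is a deterministic Turing machine $D$ with read-only inputs $w$ and $c$ and a write-only output tape. We write $D(w,c)$ for the term whose plain code it prints.
2. A *$D$-evaluation of $M$ to $N$ in space $S$* is a sequence $c_0,\dots,c_t$ of strings of length at most $S$ such that:
   - $D$ halts on each $(w,c_i)$ using at most $S$ work cells;
   - $D(w,c_0),\dots,D(w,c_t)$ is a conversion from $M$ to $N$ consisting of closed terms.

Nothing is assumed about how $c_{i+1}$ is obtained from $c_i$. The terms $D(w,c_i)$ may have size and depth exponential in $S$.

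**Example 1.** Let a state consist of a term and definitions $x_1:=N_1,\dots,x_m:=N_m$. The free variables of $N_i$ are among $x_1,\dots,x_{i-1}$, and those of the term are among all the $x_i$. The state stands for the closed term obtained by unfolding the definitions.

To print this term, copy the state to the work tape and traverse it. On meeting $x_i$, mark the current position and enter $N_i$. On finishing $N_i$, return to the most recent mark. Definitions are entered in decreasing order, so each holds at most one mark, and the most recent mark can be identified. The index of a bound variable is computed inside the definition or term where it occurs. This read-back works in space linear in the length of the state.

**Notation.** For the rest of the section, $D$ is given and $S\ge\ell(n)$. *Fixed* objects, and the constants in $O(\cdot)$, depend only on $D$.

- A term is *small* if it is closed and has size $O(S)$.
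- $A\approx B$ means $A\sim_{O(S)}B$.
- A function on strings of length $O(S)$ is *easy* if a fixed machine computes it in space $O(S)$, result included, given $w$ and a parameter string of length $O(S)$.
- A family of small terms $L_p$ is *uniform* if there is a small term $L$ with $L\overline p\approx L_p$ for all $p$.

By Lemma 4, a family is uniform if it is obtained by substituting easy functions of $p$, and small terms independent of $p$, into a fixed term. When $\approx$ occurs in the hypotheses of a lemma, the constant in its conclusion depends on the constants in those hypotheses. The lemmas will be nested only a bounded number of times.

### 5.2 Recursion and induction

**Lemma 5 (Recursion).** Let $R_1,\dots,R_m$ be fixed terms with free variables among $\varphi,\vec y,\vec z$. Let $\vec U$ be small, and let $\chi$ and $\vec g$ be easy, where $\chi$ takes values in $\{1,\dots,m\}$. There is a small term $\Phi$ such that
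$$\Phi\,\overline p\approx R_{\chi(p)}\bigl[\Phi/\varphi,\ \vec U/\vec y,\ \overline{g_i(p)}/z_i\bigr].$$
The term $\Phi$ is obtained by substituting $\overline w$, the encoded parameter and $\vec U$ into a fixed term. The same holds with any fixed number of arguments in place of $p$.

*Proof.* By Lemma 4 there are small terms $\underline\chi$ and $\underline{g_i}$ with $\underline\chi\,\overline p\approx\pi_{\chi(p)}$ and $\underline{g_i}\,\overline p\approx\overline{g_i(p)}$. Each is a fixed term applied to $\overline w$ and the parameter. Let $\Theta$ be a fixed point combinator, and put
$$R_j'=R_j[\vec U/\vec y,\ \underline{g_i}\,x/z_i],\qquad\Phi=\Theta(\lambda\varphi x.\;\underline\chi\,x\,R_1'\cdots R_m').$$
Unfold $\Phi\overline p$ once, using Lemma 1.3. Then evaluate $\underline\chi\,\overline p$, select the branch, and evaluate the subterms $\underline{g_i}\,\overline p$ in it. All these conversions take place in contexts of size $O(S)$. ∎

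The next lemma is the core of the proof. An ordinary induction would keep a pending term for each ancestor of the current node. We keep only the number of the current node.

**Lemma 6 (Induction).** Consider a finite ordered tree whose nodes are strings of length $O(S)$. Each inner node $q$ has one or two children and a label $F_q$ from a fixed finite set of closed terms. Assume that labels, children and parents are easy. Let $L_p$ and $R_p$ be uniform families such that:

1. $L_p\approx R_p$ for every leaf $p$;
2. for every inner node $q$ with children $p_1,\dots,p_k$,
$$L_q\approx F_q\,L_{p_1}\cdots L_{p_k}\qquad\text{and}\qquad R_q\approx F_q\,R_{p_1}\cdots R_{p_k}.$$

Then $L_r\approx R_r$ at the root $r$. The constant does not depend on the size or the depth of the tree.

*Proof.* By Lemma 5 and uniformity, there is a small term $Z$ such that the terms $Z_p=Z\overline p$ satisfy the following equations for small $X$:
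$$Z_p\,X\approx\begin{cases}X&\text{if }p=r,\\Z_q\,(F_q\,X)&\text{if }p\text{ is the only child of }q,\\Z_q\,(F_q\,X\,L_{p'})&\text{if }q\text{ has children }p,p',\\Z_q\,(F_q\,R_{p'}\,X)&\text{if }q\text{ has children }p',p.\end{cases}$$
Put $\mathrm{in}(p)=Z_pL_p$ and $\mathrm{out}(p)=Z_pR_p$. At a leaf, hypothesis (1) gives $\mathrm{in}(p)\approx\mathrm{out}(p)$. If $q$ has children $p_1,p_2$, then
$$\begin{aligned}\mathrm{in}(q)&\approx Z_q(F_qL_{p_1}L_{p_2})\approx\mathrm{in}(p_1),\\\mathrm{out}(p_1)&\approx Z_q(F_qR_{p_1}L_{p_2})\approx\mathrm{in}(p_2),\\\mathrm{out}(p_2)&\approx Z_q(F_qR_{p_1}R_{p_2})\approx\mathrm{out}(q).\end{aligned}$$
If $q$ has a single child $p$, then in the same way $\mathrm{in}(q)\approx\mathrm{in}(p)$ and $\mathrm{out}(p)\approx\mathrm{out}(q)$.

Each of these conversions applies the equations for $Z$ or the hypotheses inside a context of size $O(S)$. So one bound $O(S)$ serves for all of them. Concatenating them along the depth-first traversal of the tree gives
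$$L_r\approx\mathrm{in}(r)\approx\mathrm{out}(r)\approx R_r.\qquad∎$$

### 5.3 An interpreter for large terms

We interpret a term as a function of its environment, which is a nest of pairs. Define
$$\begin{aligned}\mathtt{Fst}&=\lambda e.e(\lambda xy.x),&\mathtt{Snd}&=\lambda e.e(\lambda xy.y),\\\mathtt{App}&=\lambda abe.ae(be),&\mathtt{Lam}&=\lambda aex.a\langle e,x\rangle,\\\mathtt{Sub}&=\lambda be.\langle e,be\rangle,&\mathtt{Up}&=\lambda\theta e.\langle\theta(\mathtt{Fst}\,e),\mathtt{Snd}\,e\rangle.\end{aligned}$$
Reducing both sides verifies the following β-equalities, without using η. By Lemma 1.3, they hold with $\approx$ for small $a,b,\theta$.
$$\begin{aligned}
\mathtt{App}\,(\mathtt{Lam}\,a)\,b&=a\circ\mathtt{Sub}\,b&&(1)\\
(\mathtt{App}\,a\,b)\circ\theta&=\mathtt{App}\,(a\circ\theta)\,(b\circ\theta)&&(2)\\
(\mathtt{Lam}\,a)\circ\theta&=\mathtt{Lam}\,(a\circ\mathtt{Up}\,\theta)&&(3)\\
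\mathtt{Snd}\circ\mathtt{Up}\,\theta&=\mathtt{Snd}&&(4)\\
a\circ\mathtt{Fst}\circ\mathtt{Up}\,\theta&=a\circ\theta\circ\mathtt{Fst}&&(5)\\
\mathtt{Snd}\circ\mathtt{Sub}\,b\circ\theta&=b\circ\theta&&(6)\\
a\circ\mathtt{Fst}\circ\mathtt{Sub}\,b\circ\theta&=a\circ\theta&&(7)
\end{aligned}$$

For numbers of $O(S)$ bits, Lemma 5 gives uniform families with
$$\mathtt{Drop}_0\approx I,\qquad\mathtt{Drop}_{k+1}\approx\mathtt{Drop}_k\circ\mathtt{Fst},$$
$${\Uparrow^0}\theta\approx\theta,\qquad{\Uparrow^{k+1}}\theta\approx\mathtt{Up}\,({\Uparrow^k}\theta).$$
Put $\mathtt{Var}_i=\mathtt{Snd}\circ\mathtt{Drop}_i$. Then $\mathtt{Var}_0\approx\mathtt{Snd}$ and $\mathtt{Var}_{i+1}\approx\mathtt{Var}_i\circ\mathtt{Fst}$.

These recursions do not read the input, so we build them with $\varepsilon$ in place of $w$. This is harmless, since $\|M\|_w=O(\|M\|_\varepsilon)$ for all $M$. It ensures that $\|\mathtt{Var}_i\|=O(\ell(i))$.

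**Lemma 7.** Let $\theta$ be small, and let $i$ and $k$ have $O(S)$ bits. Then:

1. $\mathtt{Var}_i\circ\mathtt{Drop}_k\approx\mathtt{Var}_{i+k}$;
2. $\mathtt{Var}_i\circ{\Uparrow^k}\theta\approx\mathtt{Var}_i$ if $i<k$;
3. $\mathtt{Var}_{i+k}\circ{\Uparrow^k}\theta\approx\mathtt{Var}_i\circ\theta\circ\mathtt{Drop}_k$.

*Proof.* Apply Lemma 6 to a path with leaf $0$, in which node $j+1$ has child $j$ and label $\lambda a.a\circ\mathtt{Fst}$. The root and the families are as follows.

| Point | Root | $L_j$ | $R_j$ |
|---|---|---|---|
| 1 | $k$ | $\mathtt{Var}_i\circ\mathtt{Drop}_j$ | $\mathtt{Var}_{i+j}$ |
| 2 | $i$ | $\mathtt{Var}_j\circ{\Uparrow^{k-i+j}}\theta$ | $\mathtt{Var}_j$ |
| 3 | $k$ | $\mathtt{Var}_{i+j}\circ{\Uparrow^j}\theta$ | $\mathtt{Var}_i\circ\theta\circ\mathtt{Drop}_j$ |

The equations at inner nodes follow from the definitions and (5). At the leaf, point 2 follows from (4), and points 1 and 3 follow from $a\circ b\circ I=_\beta a\circ b$. ∎

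We now extend $D$. On a string $0c$ it behaves as the original machine did on $c$. On a string $1f$ it prints the term denoted by the code $f$. Two kinds of string are *admissible*:

- $0c$, where $|c|\le S$ and the original machine prints a closed term on $(w,c)$ and halts within space $S$;
- $1f$, where $\mathrm{wt}(f)\le S$.

A halting computation repeats no configuration, and $S\ge\ell(n)$. Thus, for admissible $c$, the term $D(w,c)$ has $2^{O(S)}$ nodes and indices of $O(S)$ bits. Tasks (1) and (2) of Lemma 2 are therefore easy for these terms.

Lemma 5 gives a term $\mathtt{Ev}_w$, of size $O(\ell(n))$, such that for admissible $c$ and every node $p$ of $D(w,c)$,
$$\mathtt{Ev}_w\,\overline c\,\overline p\approx\begin{cases}\mathtt{Var}_i&\text{if }p\text{ is a leaf }\mathsf v_i,\\\mathtt{Lam}\,(\mathtt{Ev}_w\,\overline c\,\overline{p_1})&\text{if }p\text{ is an abstraction},\\\mathtt{App}\,(\mathtt{Ev}_w\,\overline c\,\overline{p_1})\,(\mathtt{Ev}_w\,\overline c\,\overline{p_2})&\text{if }p\text{ is an application},\end{cases}\qquad(8)$$
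where $p_1,p_2$ are the children of $p$. If $c=1f$ and $f$ has no pointers, then $D(w,c)=D(\varepsilon,c)$. In that case the fixed term $\mathtt{Ev}_\varepsilon$ satisfies (8) too.

**Definition 6.** Let $c$ be admissible, and let $A$ be the subterm of $D(w,c)$ at node $p$. The small term $\mathtt{Ev}_w\,\overline c\,\overline p$ is a *handle* for $A$. If $c=1f$ and $f$ has no pointers, $\mathtt{Ev}_\varepsilon\,\overline c\,\overline p$ is also a handle for $A$.

A handle for $A$ determines a uniform family of handles for the subterms of $A$.

**Lemma 8.** Any two handles for the same term are related by $\approx$.

*Proof.* Apply Lemma 6 to the syntax tree of the term, with labels $\mathtt{Lam}$ and $\mathtt{App}$. Let $L_p$ and $R_p$ be the handles for the subterm at $p$ determined by the two given handles. The correspondence between the two numberings of nodes is easy, by Lemma 2.2. Both hypotheses follow from (8). ∎

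We may therefore write $[\![A]\!]$ for any handle for $A$.

**Lemma 9 (Substitution).** Let $A$ and $A'$ have handles, and let $\theta$ be small. Suppose that $A'$ is obtained from $A$ by replacing each free leaf $p$ by a term $A'_p$. Suppose also that, when this leaf is $\mathsf v_i$ at depth $k$,
$$\mathtt{Var}_{i-k}\circ\theta\circ\mathtt{Drop}_k\approx[\![A'_p]\!].$$
Then $[\![A]\!]\circ\theta\approx[\![A']\!]$.

*Proof.* For any node $p$ of $A$, let $k(p)$ be its depth and $A_p$ its subterm. Let $A'_p$ be the subterm of $A'$ reached by the same path. By Lemma 2.2, the families
$$L_p=[\![A_p]\!]\circ{\Uparrow^{k(p)}}\theta,\qquad R_p=[\![A'_p]\!]$$
are uniform. Apply Lemma 6 to the syntax tree of $A$. At inner nodes, use (8), (2) and (3). At bound leaves, use Lemma 7.2. At free leaves, use Lemma 7.3 and the hypothesis. ∎

**Lemma 10 (Simulation).** If $T\to T'$ and both terms have handles, then $[\![T]\!]\approx[\![T']\!]$.

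*Proof.* First, suppose that $B$ and ${\uparrow^k}B$ have handles, where $k$ has $O(S)$ bits. For a free leaf $\mathsf v_i$ of $B$ at depth $j$, Lemma 7.1 gives
$$\mathtt{Var}_{i-j}\circ\mathtt{Drop}_k\circ\mathtt{Drop}_j\approx\mathtt{Var}_{i+k}.$$
Hence, by Lemma 9,
$$[\![B]\!]\circ\mathtt{Drop}_k\approx[\![{\uparrow^k}B]\!].\qquad(9)$$

Now let $(\lambda A)B$ be the redex contracted in $T$, and put $\theta=\mathtt{Sub}\,[\![B]\!]$. Consider a free leaf $\mathsf v_i$ of $A$ at depth $k$.

- If $i=k$, then ${\uparrow^k}B$ is a subterm of $T'$, so it has a handle. By (6) and (9),
$$\mathtt{Var}_0\circ\theta\circ\mathtt{Drop}_k\approx[\![B]\!]\circ\mathtt{Drop}_k\approx[\![{\uparrow^k}B]\!].$$
- If $i>k$, then by (7) and Lemma 7.1,
$$\mathtt{Var}_{i-k}\circ\theta\circ\mathtt{Drop}_k\approx\mathtt{Var}_{i-k-1}\circ\mathtt{Drop}_k\approx\mathtt{Var}_{i-1}.$$

Therefore (8), (1) and Lemma 9 give
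$$[\![(\lambda A)B]\!]\approx[\![A]\!]\circ\theta\approx[\![A\{B\}]\!].\qquad(10)$$

Finally, apply Lemma 6 to the syntax tree of $T$, pruned so that the redex is a leaf. Let $L_p$ and $R_p$ be handles for the corresponding subterms of $T$ and $T'$. The hypotheses hold by (10) at the redex, and by (8) everywhere else. ∎

### 5.4 Proof of optimality

It remains to convert the first and last terms of an evaluation to their handles. We begin with the input.

**Lemma 11.** $[\![\overline{w_j}]\!]\approx\lambda e.\overline{w_j}$ for $0\le j\le n$.

*Proof.* Apply Lemma 6 to the path with root $j$ and leaf $n$. A node $i<n$ has child $i+1$ and label
$$F_b=\lambda aez.\;z\,(a\langle e,z\rangle)\,\sigma_b,$$
where $b$ is the first letter of $w_i$. Let $L_i$ be the handle for $\overline{w_i}$ given by the code $\#i$, and let $R_i=\lambda e.\overline{w_i}$. The family $R_i$ is uniform by Lemma 3, applied to a program that removes $i$ letters from $w$ and returns the rest.

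We have $\overline{w_i}=\lambda z.z\,\overline{w_{i+1}}\,\sigma_b$. Since $R_{i+1}$ ignores its argument, $R_i\approx F_bR_{i+1}$. A bounded number of uses of (8), followed by Lemmas 8 and 1.3, gives $L_i\approx F_bL_{i+1}$. At the leaf, $\overline{w_n}=\overline\varepsilon$ is a fixed term, and a bounded number of unfoldings gives $L_n\approx R_n$. ∎

**Lemma 12.** If $M$ is closed and $\|M\|_w\le S$, then $[\![M]\!]\approx\lambda e.M$.

*Proof.* Let $f$ be any code of weight at most $S$, denoting a possibly open term $A$. We associate two closed terms with it.

- $\lceil f\rceil$ is the handle for $A$ given by the string $1f$. We use $\mathtt{Ev}_\varepsilon$ if $f$ has no pointers, and $\mathtt{Ev}_w$ otherwise.
- $f^\bullet=\lambda e.A^e$, where $A^e$ is obtained by replacing each free leaf $\mathsf v_i$ of depth $k$ by $\mathtt{Var}_{i-k}\,e$.

Both have size $O(\mathrm{wt}(f))$. For the first, a code with a pointer weighs at least $\ell(n)$, which pays for $\mathtt{Ev}_w$. For the second, the inserted variable $e$ has index $k\le i$, so each replacement has size $O(\ell(i))$. Pointers denote closed terms and are unaffected.

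We check four local conversions.

*Variable.* We have $\lceil\mathsf v_i\rceil\approx\mathtt{Var}_i\approx\mathsf v_i^\bullet$, because $\mathtt{Var}_i$ is an abstraction.

*Pointer.* Lemma 11 gives $\lceil\#j\rceil\approx(\#j)^\bullet$.

*Application.* By (8) and Lemma 8, $\lceil fg\rceil\approx\mathtt{App}\lceil f\rceil\lceil g\rceil$. Moreover, $\mathtt{App}\,f^\bullet g^\bullet$ reduces to $(fg)^\bullet$ in four steps, of width $O(S)$.

*Abstraction.* Likewise, $\lceil\lambda f\rceil\approx\mathtt{Lam}\lceil f\rceil$. Two steps reduce $\mathtt{Lam}\,f^\bullet$ to $\lambda ex.A^e[\langle e,x\rangle/e]$. Here a free leaf $\mathsf v_i$ of depth $k$ has become $\mathtt{Var}_{i-k}\langle e,x\rangle$, which still has size $O(\ell(i))$. Convert these subterms one at a time, to $x$ if $i=k$ and to $\mathtt{Var}_{i-k-1}\,e$ otherwise. Each takes one unfolding of $\mathtt{Var}$ and a bounded number of β-steps. This reaches $(\lambda f)^\bullet$ in width $O(S)$.

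Choose a constant $\kappa$ such that:

- all these local conversions have width at most $\kappa S$;
- $\lceil f\rceil$ and $f^\bullet$ have size at most $\kappa\,\mathrm{wt}(f)$;
- $\kappa\ge2+\|\mathtt{App}\|+\|\mathtt{Lam}\|$.

By induction on $f$, the terms $\lceil f\rceil$ and $f^\bullet$ are convertible in width $\kappa S+\kappa\,\mathrm{wt}(f)$. For an application $fg$, pass through
$$\lceil fg\rceil,\quad\mathtt{App}\lceil f\rceil\lceil g\rceil,\quad\mathtt{App}\,f^\bullet\lceil g\rceil,\quad\mathtt{App}\,f^\bullet g^\bullet,\quad(fg)^\bullet.$$
By Lemma 1.2, each of the two middle conversions has width at most $\kappa S+\kappa\,\mathrm{wt}(f)+\kappa\,\mathrm{wt}(g)+\kappa$, as required. For an abstraction, the context $\mathtt{Lam}\,[\;]$ adds at most $\kappa$.

If $f$ is a code of least weight for the closed term $M$, then $f^\bullet=\lambda e.M$. ∎

**Theorem 4 (Space Optimality).** For every read-back $D$ there is a constant $\kappa_D$ with the following property. If there is a $D$-evaluation of $M$ to $N$ in space $S$, then there is a conversion from $M$ to $N$ of width at most
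$$\kappa_D\bigl(S+\|M\|_w+\|N\|_w+\ell(n)\bigr).$$
If $N$ is normal, this is an upper bound on $W_w(M)$.

*Proof.* Replace $S$ by the sum in parentheses. Let $T_0,\dots,T_t$ be the terms read back during the evaluation. Each has a handle. By Lemmas 8 and 10, $[\![T_i]\!]\approx[\![T_{i+1}]\!]$, with a constant independent of $i$. Lemma 12 then gives
$$M\approx[\![T_0]\!]\,I\approx[\![T_1]\!]\,I\approx\cdots\approx[\![T_t]\!]\,I\approx N.\qquad∎$$

Conversely, a conversion of width $S$ is an evaluation in space $O(S+\ell(n))$ for the read-back that unfolds codes. So $W_w$ is, up to constant factors and the additive terms displayed, the least of all the space measures given by read-backs. By Theorem 1, a single deterministic machine attains it.

## 6. Applications

### 6.1 Space and $\mathrm{STA}_{\mathbf B}$

We recall what we need from Gaboardi, Marion and Ronchi Della Rocca [2012]. Their calculus adds booleans $\mathtt0,\mathtt1$ and a conditional, with δ-rules selecting a branch. The test and the two branches are typed in one shared context. A *program of degree $d$* is a closed term of type $\mathbf B$ with a derivation whose promotion rules are nested $d$ deep. The translation $(-)^*$ into pure terms sends the constants to our booleans and sends $\mathtt{if}\,M\,\mathtt{then}\,N_0\,\mathtt{else}\,N_1$ to $M^*N_0^*N_1^*$.

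A configuration of their small-step machine consists of a current term, a context of pending conditionals, and a stack of lists of definitions. Their soundness theorem states that *a program $M$ of degree $d$ reaches its value through configurations of size at most $6|M|^{3d+3}$*. In this size, each variable counts as one symbol.

**Theorem 5.**

1. For fixed $d$, every program $M$ of degree $d$ satisfies
$$W_\varepsilon(M^*)=O\bigl(|M|^{3d+3}\,\ell(|M|)\bigr).$$
2. There are programs $M_m$ of degree $0$ and size $O(m)$, with $W_\varepsilon(M_m^*)=O(m)$, such that every βδ-reduction of $M_m$ to normal form contains a term of size at least $2^m$. The same lower bound holds for the β-reductions of $M_m^*$.

*Proof.* (1) Name each defined variable by its position in the concatenated list of definitions. A configuration then takes $O(|M|^{3d+3}\ell(|M|))$ bits. Read it back by putting the current term into the context, applying $(-)^*$, and unfolding the definitions. By Example 1, this takes linear space.

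The machine's β rule performs one β-step on the term read back. Replacing a head variable and pushing a conditional leave that term unchanged. Returning from a test discards definitions that are no longer mentioned and selects a branch, which amounts to two β-steps. An extra bit in the state names the term between these two steps. Now apply Theorem 4.

(2) Let $G[x]=\lambda b.\,\mathtt{if}\,b\,\mathtt{then}\,x\,\mathtt{else}\,x$, and let $G^j[x]$ be its $j$-fold nesting. Put
$$X_0=\lambda xk.kx,\qquad X_{j+1}=\lambda x.X_j\,G[x],\qquad K=\lambda y.\mathtt0,\qquad M_m=X_m\,\mathtt0\,K.$$
With $A_0=\mathbf B$ and $A_{i+1}=\mathbf B\multimap A_i$, weakening and the rule for conditionals give $x:A_i\vdash G[x]:A_{i+1}$. Hence $X_j$ has type $A_{m-j}\multimap(A_m\multimap\mathbf B)\multimap\mathbf B$, and $M_m$ is a program of degree $0$.

Define *chains* by
$$C::=\lambda k.k\,G^j[x]\ \mid\ (\lambda x.C)\,G^j[x]\qquad(j\ge0).$$
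Then $M_m=C[\mathtt0/x]\,K$ for a chain $C$ whose exponents sum to $m$. The only redexes of $C[\mathtt0/x]$ are those displayed by the second production. Contracting one of them gives a term of the same form, with the same sum of exponents.

The application to $K$ becomes a redex only when the chain is an abstraction. So every reduction to normal form passes through $(\lambda k.k\,G^m[\mathtt0])K$, which contains at least $2^m$ occurrences of $\mathtt0$. The argument is unchanged after translation.

For the upper bound, work with the translated terms. We use the following instance of the σ-equivalence of Regnier [1994]:
$$(\lambda x.C)\,Y\,K\ \leftarrow\ \bigl(\lambda z.(\lambda x.C)\,z\,K\bigr)Y\ \to\ (\lambda x.C\,K)\,Y.$$
It moves $K$ inwards without copying anything. Repeat it until $K$ meets $\lambda k.kx$, and reduce that application to $\mathtt0^*$. Then erase the remaining arguments from the inside outwards. All the terms have $O(m)$ nodes and bounded indices. ∎

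### 6.2 Time and space

Optimality transfers space savings proved for Turing machines to the conversions of an unchanged λ-term. We use the theorem of Williams [2025]: *for $t(n)\ge n$, deterministic multitape time $O(t)$ is contained in space $O(\sqrt{t\log t})$.*

**Theorem 6.** Fix a deterministic multitape machine $\mathcal E$ and a logarithmic-space transducer $D_0$. Suppose that $\mathcal E$ halts on $(P,w)$ within $t\ge\|P\|+n+2$ steps. Suppose also that $D_0$ maps its successive configurations to closed terms forming a conversion from $P\overline w$ to a boolean. Then
$$W_w(P\overline w)=O\bigl(\|P\|+\sqrt{t\log t}\bigr).$$

*Proof.* Consider the tuples $(x,1^i,1^j,a)$ such that $a$ is the $j$-th symbol of the configuration of $\mathcal E$ after $i$ steps on $x$. They form a language decidable in linear time. By Williams's theorem, instances of length $O(t)$ are decidable in space $O(\sqrt{t\log t})$. Their unary parts can be supplied from binary counters.

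Take $c_i=(P,i)$. The read-back runs $D_0$ on the $i$-th configuration, recomputing each symbol in this way. This is an evaluation in space $O(\|P\|+\sqrt{t\log t})$, so Theorem 4 applies. ∎

## 7. Conclusion

The width of β-conversion is a space measure for the full λ-calculus that refers to no machine and no strategy. It agrees with Turing machine space down to logarithmic bounds, and on each individual term it is optimal among evaluators with a read-back. For $\mathrm{STA}_{\mathbf B}$, it gives a polynomial soundness theorem stated by rewriting alone, which forward reduction cannot provide.

These results have limits. The conversions of Theorem 4 may be exponentially long in $S$, and we prove simultaneous time and space invariance only for leftmost reduction. The result is counted in the width, so a function with long outputs must be presented through its individual bits. We have not supplied read-backs for token machines [Accattoli et al. 2021] or for the sharing graphs of optimal reduction, and we make no optimality claim about them.

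Finally, our conversions pass through untyped terms, so they do not give the sequent calculus for PSPACE asked for by Gaboardi, Marion and Ronchi Della Rocca. Theorem 5 does constrain such a calculus: if it contains their programs and has polynomially bounded intermediate proofs, its cut elimination must do more than βδ-reduction on explicitly written terms.

## References

- Accattoli, B. and Dal Lago, U. 2012. On the invariance of the unitary cost model for head reduction. *RTA*. arXiv:1202.1641.
- Accattoli, B. and Dal Lago, U. 2016. (Leftmost-outermost) beta reduction is invariant, indeed. *Logical Methods in Computer Science* 12(1). arXiv:1601.01233.
- Accattoli, B., Dal Lago, U., and Vanoni, G. 2021. The space of interaction. *LICS*. arXiv:2104.13795.
- Accattoli, B., Dal Lago, U., and Vanoni, G. 2022a. Reasonable space for the λ-calculus, logarithmically. *LICS*. arXiv:2203.00362.
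- Accattoli, B., Dal Lago, U., and Vanoni, G. 2022b. Multi types and reasonable space. *ICFP*. arXiv:2207.08795.
- Balabonski, T. 2026. A machine-independent, log-sensitive space-cost measure for the weak lambda-calculus. (Cited from memory; no proof here depends on it.)
- Curien, P.-L. 1986. Categorical combinators. *Information and Control* 69.
- Dal Lago, U. and Accattoli, B. 2017. Encoding Turing machines into the deterministic lambda-calculus. arXiv:1711.10078.
- Forster, Y., Kunze, F., and Roth, M. 2020. The weak call-by-value λ-calculus is reasonable for both time and space. *POPL*.
- Gaboardi, M., Marion, J.-Y., and Ronchi Della Rocca, S. 2012. An implicit characterization of PSPACE. *ACM Transactions on Computational Logic* 13(2). arXiv:1006.0030.
- Huet, G. 1997. The zipper. *Journal of Functional Programming* 7(5).
- Lescanne, P. 1994. From λσ to λυ: a journey through calculi of explicit substitutions. *POPL*.
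- Lewis, H. R. and Papadimitriou, C. H. 1982. Symmetric space-bounded computation. *Theoretical Computer Science* 19.
- Olshanskii, A. Yu. 2012. Space functions of groups. *Transactions of the AMS* 364.
- Regnier, L. 1994. Une équivalence sur les lambda-termes. *Theoretical Computer Science* 126.
- Reingold, O. 2008. Undirected connectivity in log-space. *Journal of the ACM* 55(4).
- Slot, C. and van Emde Boas, P. 1988. The problem of space invariance for sequential machines. *Information and Computation* 77.
- Williams, R. 2025. Simulating time with square-root space. *STOC*. arXiv:2502.17779.
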